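\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QZ}{(\Q_p/\Z_p)}
\newcommand{\CP}{\C P^\infty}
\newcommand{\Loops}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}

\begin{document}
\title{An inductive proof of Strickland's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

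\begin{abstract}
Strickland identified the Morava $E$-theory of $\Sigma_{p^k}$, modulo transfers, with the ring of functions on a scheme of finite subgroups. Schlank and Stapleton extended this to iterated free loop spaces. We prove the extended theorem by induction on $k$, using the subgroup $\Sigma_{p^{k-1}}\wr C_p$. The inductive step is a form of Cauchy's theorem for subgroups of a formal group, which comes down to comparing one coefficient of two power series. The two freeness theorems that underlie earlier proofs are not assumed; they follow from the argument.
\end{abstract}

\maketitle

\section{Introduction and outline}

Let $E$ be the Morava $E$-theory of a height $n$ formal group over a perfect field $\kappa$ of characteristic $p$, and let $\G$ be the universal deformation. Strickland \cite{Str98} showed that $E^0(B\Sigma_{p^k})$, once transfers are killed, classifies the subgroups of order $p^k$ in $\G$. This is the basis for describing power operations in terms of isogenies. Schlank and Stapleton \cite{SS15} reproved the result and extended it to the $p$-divisible groups $\G\oplus\QZ^h$.

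Both proofs have three substantial parts.
\begin{itemize}
\item The quotient of $E^0(B\Sigma_{p^k})$ is free over $E^0$ \cite[Theorem 8.6]{Str98}. Stapleton \cite{Sta26} recently gave a short derivation of this from two other theorems: $K(n)$-local Tate vanishing, and Kashiwabara's theorem that $\bigoplus_m K(n)_*(B\Sigma_m)$ is polynomial.
\item The scheme of subgroups is finite and flat over $E^0$ \cite[Theorem 10.1]{Str97}.
\item The comparison map is an isomorphism. Strickland uses the finer structure theory of \cite{Str97} and the nonvanishing of a power of an Euler class. Schlank and Stapleton use transchromatic characters to pass to $p$-adic $K$-theory, and then to representation rings.
\end{itemize}
The proof given here uses none of these results. From topology it needs the formal properties of power operations and the classical character theory of Hopkins, Kuhn and Ravenel.

The idea is as follows. The subgroup $W=\Sigma_{p^{k-1}}\wr C_p$ has index prime to $p$ in $\Sigma_{p^k}$. Modulo transfers, its cohomology is a tensor product of the cohomologies of $C_p$ and $\Sigma_{p^{k-1}}$. Freeness follows at once by induction. Also by induction, this tensor product classifies a point of order $p$ in $\G$ together with a subgroup of order $p^{k-1}$ in the quotient by that point. We show that, modulo the maximal ideal of $E^0$, every subgroup of order $p^k$ has this form after an \emph{injective} extension of scalars. Hence the comparison map is injective modulo the maximal ideal, and a count of ranks finishes the proof.

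Here are the two objects to be compared. For a finite group $G$, the $h$-fold $p$-adic free loop space $\Loops^hBG$ is the classifying space of the groupoid of homomorphisms $\Z_p^h\to G$ and conjugations. Let $I_{tr}\subset E^0(\Loops^hB\Sigma_{p^k})$ be the ideal generated by the transfers from $\Loops^hB(\Sigma_i\times\Sigma_j)$, where $i+j=p^k$ and $i,j>0$. On the algebraic side, regard $\G$ as a $p$-divisible group over $\Spec E^0$. A \emph{subgroup of order $m$} is a closed subgroup scheme that is finite locally free of rank $m$. The functor $\Sub_{m}(\G\oplus\QZ^h)$ sends an $E^0$-algebra $T$ to the set of such subgroups of $\G_T\oplus\QZ^h$.

\begin{mainthm}[Strickland for $h=0$, Schlank--Stapleton in general]
For all $h,k\geq 0$ there is an isomorphism of schemes over $E^0$
\[
\Spec\big(E^0(\Loops^hB\Sigma_{p^k})/I_{tr}\big)\cong\Sub_{p^k}(\G\oplus\QZ^h).
\]
It classifies the divisor of the permutation representation, and both sides are finite and free over $E^0$.
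\end{mainthm}

The isomorphism is built one component at a time. Let $A$ be a finite quotient of $\Z_p^h$, so that its Pontryagin dual $A^*$ is a subgroup of $\QZ^h$. Let $\Sub^{A^*}_{m}$ be the subfunctor of those subgroups whose image in $\QZ^h$ is $A^*$.

\begin{maincor}
If $l\,|A|=p^k$, then
\[
\Spec\big(E^0(B(A\wr\Sigma_l))/I_{tr}\big)\cong\Sub^{A^*}_{p^k}(\G\oplus\QZ^h),
\]
where $I_{tr}$ is generated by the transfers from $A\wr(\Sigma_i\times\Sigma_{l-i})$ for $0<i<l$.
\end{maincor}

Several ingredients are borrowed. The construction of isogenies from power operations is due to Ando \cite{And95}; see also \cite{AHS04}. The plan of proving injectivity modulo the maximal ideal and then counting ranks is Strickland's, and schemes of flags of subgroups already appear in \cite{Str97}. The decompositions into components for $h>0$ are those of \cite{SS15}. Lemma \ref{l:power} is a direct form of Rezk's linearization \cite{Rez12}, and its proof follows the usual calculation for wreath products \cite[Section 7]{HKR00}. The closest precedents for Section \ref{s:wreath} are the tensor product formulas of Barthel and Stapleton \cite{BS17} for $A\wr\Sigma_l$ and of Nelson \cite{Nel18} for wreath products of symmetric groups, which were obtained with Strickland's results in hand. What we add is the use of such a formula to prove those results, together with Proposition \ref{p:cauchy}, for which we know no earlier source.

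\medskip
\paragraph{\emph{Outline}} Section \ref{s:recall} lists the standard facts that we use. Section \ref{s:wreath} computes the cohomology of wreath products modulo transfers and deduces freeness. Section \ref{s:subgroups} is purely algebraic and contains the form of Cauchy's theorem mentioned above. Section \ref{s:main} constructs the comparison map and proves that it is an isomorphism, first for $h=0$ and then in general.

\section{Characters and power operations}\label{s:recall}

This section fixes notation and states the topological input.

\subsection{Character theory}
The ring $E^0$ is a complete local Noetherian domain of characteristic zero, with maximal ideal $\m$ and residue field $\kappa$. Choose a $p$-typical coordinate $x\in\tilde E^0(\CP)$, with formal group law $F$ and Euler classes $e(-)$. Then $[\zeta](x)=\zeta x$ for each $(p-1)$st root of unity $\zeta\in\Z_p$. We write
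\[
[p](x)=x\,a(x),\qquad\text{so that }a(0)=p.
\]

Call a space $X$ \emph{even free} if $E^*(X)$ has a finite $E^*$-basis lying in $E^0(X)$. Such spaces satisfy the K\"unneth formula, so they are closed under products. We use two results from \cite[Section 5 and Theorems C, D]{HKR00}.
\begin{enumerate}
\item[(C1)] If $A$ is a finite abelian $p$-group, then $BA$ is even free and $\Spec E^0(BA)=\Hom(A^*,\G)$. The universal homomorphism sends a character $\chi$ to the Euler class of its line bundle $L_\chi$. In particular $E^0(BC_p)=E^0\ps{y}/([p](y))$.
\item[(C2)] There is a nonzero $p^{-1}E^0$-algebra $C_0$ such that, for every finite group $G$, the ring $C_0\otimes_{E^0}E^0(BG)$ is the ring of conjugation invariant functions $\Hom(\Z_p^n,G)\to C_0$. Transfers are given by
\[
(\Tr_K^G\varphi)(\alpha)=\sum_{gK\in(G/K)^{\operatorname{im}\alpha}}\varphi(g^{-1}\alpha g).
\]
\end{enumerate}

A class on a connected space is a unit exactly when its restriction to a point is a unit. Thus $E^0(BG)$ is local. Moreover, if $K\subset G$ has index prime to $p$, then $\Tr_K^G\Res_K^G$ is multiplication by the unit $\Tr_K^G(1)$.

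\subsection{Power operations}
For a permutation group $G\subset\Sigma_m$ and a space $X$, put $D_GX=EG\times_GX^m$. Thus $D_GBK=B(K\wr G)$. Since $E$ is an $E_\infty$-ring \cite{GH04}, there are power operations
\[
P_G\colon E^0(X)\longrightarrow E^0(D_GX).
\]
They have the following standard properties; see \cite[Chapters I, II, VIII]{BMMS86} and \cite[Section 2]{Nel18}.
\begin{enumerate}
\item[(P1)] $P_G$ is multiplicative, unital, natural in $X$ and compatible with restriction in $G$. The restriction of $P_G(b)$ to $X^m$ is the $m$th external power of $b$.
\item[(P2)] $P_G(b+c)-P_G(b)-P_G(c)$ is a sum of transfers from spaces $D_KX$ with $K\subset G$ intransitive.
\item[(P3)] $P_{K\wr G}=P_GP_K$ under the identification $D_{K\wr G}X=D_GD_KX$.
\item[(P4)] $P_G\Tr_{K'}^K=\Tr_{K'\wr G}^{K\wr G}P_G$ for finite groups $K'\subset K$.
\item[(P5)] If $M$ is a complex line bundle on $X$, then $P_G(e(M))$ is a unit times the Euler class of the rank $m$ bundle $D_GM$ on $D_GX$.
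\end{enumerate}
For (P5), note that $P_G$ of a Thom class restricts to a generator on every fibre, and so is again a Thom class.

Let $R_G(X)$ be the quotient of $E^0(D_GX)$ by the ideal of transfers from $D_KX$, for all intransitive $K\subset G$. We abbreviate $R_G=R_G(*)$ and $R_m=R_{\Sigma_m}$. Every intransitive subgroup of $\Sigma_m$ is conjugate into some $\Sigma_i\times\Sigma_{m-i}$ with $0<i<m$, so $R_m=E^0(B\Sigma_m)/I_{tr}$.

By (P1) and (P2), $P_G$ induces ring homomorphisms
\[
P\colon E^0(X)\longrightarrow R_G(X).
\]
In particular $R_G$ has a second $E^0$-algebra structure $P\colon E^0\to R_G$. We write $R_G\otimes_P-$ and $P^*\G$ for base change along it. Everywhere else the ordinary structure is meant.

Finally,
\[
R_{C_p}=E^0\ps{y}/(a(y)).
\]
Indeed, $\Tr_1^{C_p}(1)$ is killed by $y$, so it is a constant multiple of $a(y)$, and it restricts to $p=a(0)$ on the trivial group. By Weierstrass preparation, $R_{C_p}$ is finite and free over $E^0$.

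\section{The Morava $E$-theory of wreath products}\label{s:wreath}

We now compute $R_G(X)$ in terms of $R_G$, and use the answer to show that $R_{p^k}$ is free.

\begin{lemma}\label{l:power}
Let $X$ be even free and let $G\subset\Sigma_m$. The ring map
\[
R_G\otimes_PE^0(X)\longrightarrow R_G(X),\qquad r\otimes b\mapsto r\,P(b),
\]
is an isomorphism. Furthermore, $D_{C_p}X$ is even free.
\end{lemma}

\begin{proof}
Let $Y\subset E^0(X)$ be a basis, regarded as a finite discrete space. It determines an equivalence of $E$-modules $E^Y\simeq E^X$ sending the indicator function $\delta_b$ to $b$. Taking $m$th smash powers over $E$ and using the K\"unneth formula, we get a $G$-equivariant equivalence
\[
E^{Y^m}\simeq(E^Y)^{\wedge_Em}\simeq(E^X)^{\wedge_Em}\simeq E^{X^m}.
\]
Homotopy fixed points give $E^*(BK)$-linear isomorphisms $E^*(D_KY)\cong E^*(D_KX)$ for all $K\subset G$, compatible with transfers. They send $P_K(\delta_b)$ to $P_K(b)$, because $P_K(b)$ is the homotopy fixed point given by the equivariant map $b^{\wedge m}\colon E\to(E^X)^{\wedge_Em}$. So we may assume that $X=Y$.

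Now $D_GY$ is the disjoint union, over the orbits of $G$ on $Y^m$, of the classifying spaces of the stabilizers. A nonconstant tuple has intransitive stabilizer, so its component is killed in $R_G(Y)$. The constant tuple $(b,\dots,b)$ contributes a copy of $R_G$ with unit $P(\delta_b)$. This proves the first claim. For $G=C_p$ each component is a point or $BC_p$, which proves the second.
\end{proof}

A Sylow $p$-subgroup of $\Sigma_m$ is a product of iterated wreath powers of $C_p$, so its classifying space is even free. By transfer, $B\Sigma_m$ is even free, and hence so is $B(\Sigma_i\times\Sigma_j)$.

\begin{prop}\label{p:wreath}
Let $m=p^k>1$, let $l=m/p$, and let $W=\Sigma_l\wr C_p\subset\Sigma_m$. Then
\[
R_{C_p}\otimes_PR_l\cong R_W\qquad\text{via}\qquad r\otimes c\mapsto r\,P_{C_p}(c),
\]
and the restriction map $R_m\to R_W$ is a split injection of $E^0$-modules.
\end{prop}

\begin{proof}
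An intransitive subgroup of $W$ preserves a nonempty proper subset $Z$ of $\{1,\dots,m\}$. If it does not lie in $\Sigma_l^p$, then it permutes the $p$ blocks transitively. In that case $Z$ meets every block in the same number $i$ of points, with $0<i<l$, and the subgroup is conjugate in $W$ to a subgroup of $K_i\wr C_p$, where $K_i=\Sigma_i\times\Sigma_{l-i}$. So $R_W$ is the quotient of $E^0(BW)$ by the transfers from $\Sigma_l^p$ and from the groups $K_i\wr C_p$.

Killing the transfers from $\Sigma_l^p$ gives $R_{C_p}(B\Sigma_l)=R_{C_p}\otimes_PE^0(B\Sigma_l)$, by Lemma \ref{l:power}. By the same lemma, $E^0(B(K_i\wr C_p))$ is spanned over $E^0(BC_p)$ by transfers from $K_i^p\subset\Sigma_l^p$ and by the classes $P_{C_p}(b)$ with $b\in E^0(BK_i)$. By (P4), the transfers from $K_i\wr C_p$ therefore give exactly the ideal generated by the elements $1\otimes\Tr_{K_i}^{\Sigma_l}(b)$. The quotient by all of these is $R_{C_p}\otimes_PR_l$.

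Restriction and transfer between $\Sigma_m$ and $W$ both preserve the ideals of transfers from intransitive subgroups: the first by the double coset formula, the second by transitivity. The index of $W$ is prime to $p$, so the composite $R_m\to R_W\to R_m$ is multiplication by a unit.
\end{proof}

Let $N_m$ be the number of subgroups of order $m$ in $\QZ^n$.

\begin{cor}\label{c:free}
For $m=p^k$, the $E^0$-module $R_m$ is free of rank $N_m$.
\end{cor}

\begin{proof}
We have $R_1=E^0$. If $R_l$ is finite free, then $R_W$ is finite free over $R_{C_p}$ and hence over $E^0$. Its summand $R_{pl}$ is then finite free, since $E^0$ is local.

The rank comes from (C2). A transfer from an intransitive subgroup vanishes at every transitive $\alpha\colon\Z_p^n\to\Sigma_m$. If $\alpha$ preserves a subset of size $0<i<m$, then the transfer of $1$ from $\Sigma_i\times\Sigma_{m-i}$ takes a positive integer value at $\alpha$, and this is a unit in $C_0$. So the rank is the number of isomorphism classes of transitive $\Z_p^n$-sets of order $m$. By Pontryagin duality this is $N_m$.
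\end{proof}

\section{Subgroups of $\G$ and of $\G\oplus\QZ^h$}\label{s:subgroups}

There is no topology in this section. Throughout, $m=p^k$. We use Deligne's theorem that a commutative finite locally free group scheme of order $m$ is killed by $m$ \cite[Section 1]{TO70}.

\begin{lemma}\label{l:sub}
The functor $\Sub_m(\G)$ is represented by a finite $E^0$-algebra $S_m$. The ring $S_m/\m S_m$ is local, and its dimension over $\kappa$ is at least $N_m$.
\end{lemma}

\begin{proof}
Write $\G[m]=\Spec E^0[x]/(w)$, where $w$ is the Weierstrass polynomial of $[m](x)$. A subgroup $H\subset\G_T$ of order $m$ lies in $\G[m]_T$. It is cut out by a unique monic polynomial $f\in T[x]$ of degree $m$, namely the characteristic polynomial of $x$ on $\mathcal{O}_H$. Conversely, a monic $f$ of degree $m$ defines a subgroup exactly when
\[
f\mid w,\qquad f(0)=0,\qquad f(x+_Fx')=0\ \text{ in }T[x,x']/(f(x),f(x')).
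\]
These are polynomial equations in the coefficients of $f$, so $S_m$ exists. The coefficients of a monic factor of $w$ are integral over $E^0$, so $S_m$ is finite.

Modulo $\m$ the polynomial $w$ is a power of $x$. Over a field containing $\kappa$ the only solution is therefore $f=x^m$, the kernel of the $k$-fold Frobenius. Hence $S_m/\m S_m$ is local.

Let $\Omega$ be an algebraic closure of the fraction field of $E^0$. Then $\G_\Omega\cong\QZ^n$, so there are $N_m$ maps of $E^0$-algebras $S_m\to\Omega$. By Nakayama's lemma, $\dim_\kappa S_m/\m S_m\geq\dim_\Omega\Omega\otimes_{E^0}S_m\geq N_m$.
\end{proof}

The next result is our version of Cauchy's theorem. It says that a nontrivial subgroup acquires a point of exact order $p$ after an injective extension of scalars.

\begin{prop}\label{p:cauchy}
Let $T$ be a finite local $\kappa$-algebra, and let $H\subset\G_T$ be a subgroup of order $m>1$, with equation $f(x)=x\,g(x)$. Put
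\[
T'=T\ps{y}/(a(y),g(y)).
\]
Then the map $T\to T'$ is injective, and $x(x^{p-1}-y^{p-1})$ divides $f(x)$ in $T'[x]$.
\end{prop}

\begin{proof}
Let $q=p^n$. Over $T$ we have $a(x)=\epsilon x^{q-1}+\cdots$ with $\epsilon\in\kappa^\times$. The polynomial $f$ is congruent to $x^m$ modulo the maximal ideal of $T$, so it is not a zero divisor in $T\ps{x}$. Since $H$ is a subgroup, there are power series $\lambda,\mu$ with
\[
f(x+_Fx')=\lambda(x,x')f(x)+\mu(x,x')f(x').
\]
Setting $x'=0$ or $x=0$ shows that $\lambda(0,0)=\mu(0,0)=1$. By induction on $j$, it follows that $f([j](x))$ is the product of $f(x)$ and a series with constant term $j$. Take $j=p$, call this series $b$, and cancel $x$:
\begin{equation}\label{e:key}
a(x)\,g([p](x))=b(x)\,g(x),\qquad b(0)=p=0.
\end{equation}
Modulo the maximal ideal of $T$, the series $b$ is $[p](x)^m/x^m$, which vanishes to order $m(q-1)>q-1$. So the coefficient $b_{q-1}$ of $x^{q-1}$ in $b$ is nilpotent.

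Suppose that $t\in T$ maps to zero in $T'$, so that $t=ra+sg$ for some $r,s\in T\ps{x}$. Constant terms give $t=s(0)g(0)$. Multiplying by $b$ and using \eqref{e:key}, we find
\[
t\,b(x)=a(x)\cdot\big(r(x)b(x)+s(x)g([p](x))\big).
\]
The second factor on the right has constant term $s(0)g(0)=t$. The coefficients of $x^{q-1}$ thus give $t\,b_{q-1}=\epsilon\,t$. Since $\epsilon-b_{q-1}$ is a unit, $t=0$.

For the divisibility, let $\zeta\in\Z_p$ be a primitive $(p-1)$st root of unity. It acts on $\G[m]$ as an integer, so it preserves $H$. Hence $f(\zeta x)=\zeta^mf(x)=\zeta f(x)$, which means that $g$ is a polynomial in $x^{p-1}$. As $g(y)=0$ in $T'$, it is divisible by $x^{p-1}-y^{p-1}$.
\end{proof}

We will also need the following description from \cite{SS15}.

\begin{lemma}\label{l:etale}
The functor $\Sub_m(\G\oplus\QZ^h)$ is the disjoint union of the $\Sub_m^{A^*}(\G\oplus\QZ^h)$ over the subgroups $A^*\subset\QZ^h$ of order at most $m$. A $T$-point of $\Sub_m^{A^*}(\G\oplus\QZ^h)$ is the same as a subgroup $U\subset\G_T$ of order $m/|A|$ together with a homomorphism $\phi\colon A^*\to\G_T/U$.
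\end{lemma}

\begin{proof}
A subgroup $H$ is the disjoint union of its fibres $H_\chi$ over the elements $\chi\in\QZ^h$. Each $H_\chi$ is finite locally free, and its rank is locally constant on $\Spec T$. So $\Spec T$ is a finite disjoint union of pieces, on each of which $H$ maps faithfully flatly onto a constant subgroup $A^*$.

On such a piece the kernel $U=H_0$ has order $m/|A|$. The subgroup $H/U\subset\G_T/U\oplus\QZ^h$ projects isomorphically to $A^*$, so it is the graph of a homomorphism $\phi$. Conversely, given $U$ and $\phi$, let $H$ be the preimage of the graph of $\phi$.
\end{proof}

\section{The generalized Strickland theorem}\label{s:main}

We first define a map $S_m\to R_m$ and show that it is an isomorphism. The case $h>0$ then follows from Lemmas \ref{l:power} and \ref{l:etale}.

\subsection{Construction of the map}\label{ss:map}
Let $L$ be the tautological line bundle on $\CP$. The \emph{divisor} in $\G$ of a complex vector bundle $V$ is cut out by $e(V^*\otimes L)$. For a sum of line bundles $M_i$ it is the divisor $\prod_i(x-e(M_i))=0$.

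Let $G\subset\Sigma_m$ be one of the groups $C_p$, $\Sigma_{p^k}$ or $W$ considered above. By Section \ref{s:wreath}, $R_G$ is a complete local ring, finite over $E^0$. The homomorphism $P\colon E^0\to R_G$ is local, because $P_G(c)$ restricts to $c^m$ at a point. Applying $P$ and pulling back along the diagonal $BG\times\CP\to D_G\CP$ gives a ring homomorphism
\[
E^0\ps{x}\longrightarrow R_G\ps{x},\qquad \sum c_ix^i\mapsto\sum P(c_i)\,\psi_G(x)^i,
\]
where $\psi_G(x)$ denotes the image of $x$. By (P1), $\psi_G(0)=0$ and $\psi_G(x)\equiv x^m$ modulo the maximal ideal. Doing the same for $\CP\times\CP$, and using naturality for the multiplication of $\CP$, we obtain
\[
\psi_G(x+_Fx')=\psi_G(x)+_{P^*F}\psi_G(x').
\]
Thus $\psi_G\colon\G_{R_G}\to P^*\G$ is an isogeny of degree $m$. Its kernel is a subgroup of order $m$, and $\psi_G$ identifies $P^*\G$ with the quotient by this subgroup. By (P5), the kernel is the divisor of the permutation representation of $G$, which is self-dual.

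For $G=\Sigma_m$ we write $\psi_m$ for the isogeny, and we let
\[
\theta_m\colon S_m\longrightarrow R_m
\]
be the map classifying its kernel.

\begin{lemma}\label{l:factor}
The kernel of $\psi_{C_p}$ has equation $x(x^{p-1}-y^{p-1})$. Over $R_W=R_{C_p}\otimes_PR_l$ we have $\psi_m=\psi_l\circ\psi_{C_p}$, where the coefficients of $\psi_{C_p}$ and $\psi_l$ lie in the first and second tensor factors respectively.
\end{lemma}

\begin{proof}
The permutation representation of $C_p$ is the sum of its characters, so the kernel has equation $\prod_{i=0}^{p-1}(x-[i](y))$. Since $[p](y)=0$, we have $[i](y)=[\zeta](y)=\zeta y$ for $0<i<p$, where $\zeta\in\Z_p$ is the $(p-1)$st root of unity congruent to $i$. This gives the first claim.

Write the restriction of $P_{\Sigma_l}(x)$ to $B\Sigma_l\times\CP$ as $\sum c_ix^i$, so that the $c_i\in E^0(B\Sigma_l)$ lift the coefficients of $\psi_l$. By (P3), the image of $\psi_m$ in $R_W\ps{x}$ is obtained by applying $P_{C_p}$ to this series and restricting to $BW\times\CP$. That operation is a ring homomorphism $E^0(B\Sigma_l)\ps{x}\to R_W\ps{x}$ sending $c_i$ to $1\otimes c_i$ and $x$ to $\psi_{C_p}(x)$.
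\end{proof}

\subsection{The case $h=0$}

\begin{thm}\label{t:strickland}
For $m=p^k$, the map $\theta_m\colon S_m\to R_m$ is an isomorphism.
\end{thm}

\begin{proof}
Both rings are $E^0$ when $m=1$. Let $m=pl$, and assume the result for $l$. Put $T=S_m/\m S_m$, let $H\subset\G_T$ be the universal subgroup, and let $T\hookrightarrow T'$ be the extension given by Proposition \ref{p:cauchy}.

The element $y\in T'$ defines a map of $E^0$-algebras $u\colon R_{C_p}\to T'$. Let $U\subset\G_{T'}$ be the pullback along $u$ of the kernel of $\psi_{C_p}$. By Lemma \ref{l:factor} and Proposition \ref{p:cauchy}, $U$ is contained in $H_{T'}$. So $H_{T'}/U$ is a subgroup of order $l$ in
\[
\G_{T'}/U=(uP)^*\G.
\]
By the inductive hypothesis, it is the pullback of $\ker\psi_l$ along a ring map $v\colon R_l\to T'$ that extends $uP\colon E^0\to T'$. Together, $u$ and $v$ define a map
\[
R_W=R_{C_p}\otimes_PR_l\longrightarrow T'.
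\]
Under this map the kernel of $\psi_m=\psi_l\circ\psi_{C_p}$ pulls back to the preimage of $H_{T'}/U$, which is $H_{T'}$. Therefore the two maps of $E^0$-algebras
\[
S_m\xrightarrow{\ \theta_m\ }R_m\longrightarrow R_W\longrightarrow T'
\qquad\text{and}\qquad
S_m\longrightarrow T\hookrightarrow T'
\]
classify the same subgroup, and so they are equal. Since $\m T'=0$, the injection $T\hookrightarrow T'$ factors through
\[
\bar\theta_m\colon S_m/\m S_m\longrightarrow R_m/\m R_m.
\]
Hence $\bar\theta_m$ is injective.

The source of $\bar\theta_m$ has dimension at least $N_m$ by Lemma \ref{l:sub}, and its target has dimension $N_m$ by Corollary \ref{c:free}. So $\bar\theta_m$ is bijective. By Nakayama's lemma, $S_m$ is generated by $N_m$ elements and $\theta_m$ is surjective. A surjection from a module with $N_m$ generators onto a free module of rank $N_m$ is an isomorphism.
\end{proof}

\subsection{The general case}

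\begin{proof}[Proof of the Theorem and the Corollary]
Let $m=p^k$. The space $\Loops^hB\Sigma_m$ is the disjoint union of the spaces $B\Aut(Y)$, where $Y$ runs over the isomorphism classes of $\Z_p^h$-sets of order $m$. The fibre of the covering $\Loops^hB(\Sigma_i\times\Sigma_{m-i})\to\Loops^hB\Sigma_m$ over $Y$ is the set of invariant subsets of $Y$ of size $i$. On the component of $Y$, the ideal $I_{tr}$ is therefore generated by the transfers from the stabilizers in $\Aut(Y)$ of nonempty proper invariant subsets.

If $Y$ has two nonisomorphic orbits, then the union of all the orbits of one type is such a subset. Its stabilizer is all of $\Aut(Y)$, so the component is killed. Otherwise $Y=A\times\{1,\dots,l\}$, where $A$ is a quotient of $\Z_p^h$ and $l=m/|A|$. Then $\Aut(Y)=A\wr\Sigma_l$, and the stabilizers are the conjugates of the groups $A\wr(\Sigma_i\times\Sigma_{l-i})$ with $0<i<l$. Using Lemma \ref{l:power}, we obtain
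\[
E^0(\Loops^hB\Sigma_m)/I_{tr}\;=\;\prod_AR_{\Sigma_l}(BA)\;\cong\;\prod_AR_l\otimes_PE^0(BA),
\]
where the product is over the subgroups $A^*\subset\QZ^h$ of order at most $m$. Each factor is finite free over $R_l$, and hence over $E^0$.

By Theorem \ref{t:strickland}, a map of $E^0$-algebras $R_l\to T$ is a subgroup $U\subset\G_T$ of order $l$. The isogeny $\psi_l$ identifies the pullback of $P^*\G$ with $\G_T/U$. By (C1), an extension of this map to $R_l\otimes_PE^0(BA)$ is then a homomorphism $\phi\colon A^*\to\G_T/U$. Lemma \ref{l:etale} now gives
\[
\Spec R_{\Sigma_l}(BA)\cong\Sub_m^{A^*}(\G\oplus\QZ^h).
\]
This is the Corollary, and the disjoint union over $A$ is the isomorphism in the Theorem.

It remains to identify the universal subgroup $H$ over $R_{\Sigma_l}(BA)$. The universal homomorphism is $\phi(\chi)=P(e(L_\chi))$, so the fibre $H_\chi$ over $\chi\in A^*$ is cut out by
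\[
\psi_l(x)-_{P^*F}P(e(L_\chi)).
\]
This is the result of applying $P$ to $x-_Fe(L_\chi)=e(L_\chi^*\otimes L)$ and restricting to the diagonal of $\CP$. By (P5), $H_\chi$ is thus the divisor of $D_{\Sigma_l}L_\chi$. This bundle is the $\chi$-eigenbundle for the action of $\Z_p^h$ on the permutation representation $\C[Y]$. So $H$ is the divisor of the permutation representation, and our isomorphism is the one considered in \cite{Str98} and \cite{SS15}.
\end{proof}

\end{document}
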